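# A short proof of the classification of pointed Majid algebras of finite corepresentation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu and Ye classified the connected graded pointed Majid algebras of finite corepresentation type. We give a short elementary proof. The dual algebra is a truncated cyclic quiver algebra. If $x$ is the sum of its arrows, three instances of quasi-associativity give $\Delta(x)=U+V$ with $UV=\lambda VU$. The $q$-binomial theorem then yields both the multiplication table and the dimension. We also show that the parameter range in the original statement must be enlarged unless the number of group-like elements is a prime power.

## 1. The theorem

### Conventions

All algebras and coalgebras are finite-dimensional over $\mathbb C$. A *Majid algebra* $M$ is the dual of a quasi-Hopf algebra $A=M^*$. We write $\delta$ for the coproduct of $M$ and $\Delta$ for that of $A$. Thus $\Delta$ is an algebra map, and it is the transpose of the product of $M$. That product satisfies

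$$y_1(z_1w_1)\,\Phi(y_2,z_2,w_2)=\Phi(y_1,z_1,w_1)\,(y_2z_2)w_2, \tag{1}$$

where $\Phi$ is the reassociator.

We assume throughout that $M$ is pointed. Its group-like elements form a group $G$, on which $\Phi$ is a normalized 3-cocycle. We call $M$ *connected* if the quiver of $A$ is connected, and of *finite type* if $A$ has finitely many indecomposable modules up to isomorphism. As in [HLY], *graded* means coradically graded as a Majid algebra. In particular, $\Phi$ then vanishes whenever an argument has positive degree.

Let $M$ be graded, and let $F\colon G\times G\to\mathbb C^\times$ be a normalized cochain, extended by zero in positive degrees. The *twist* of $M$ by $F$ has the same coalgebra, the product $F(y_1,z_1)\,y_2z_2\,F^{-1}(y_3,z_3)$, and the reassociator

$$\Phi^F(h,u,v)=\Phi(h,u,v)\,\frac{F(u,v)F(h,uv)}{F(h,u)F(hu,v)}\qquad(h,u,v\in G).$$

Twisting does not change the tensor category of comodules.

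A quasi-antipode $(S,\alpha,\beta)$ is determined by the rest of the structure up to Drinfeld's transformation, and is unique if $\alpha=\varepsilon$ [D, Prop. 1.1]. This is the normalization of [HLY]. So isomorphisms need only be checked on coproducts, products and reassociators.

### Statement

Fix $n$. Write $\bar j\in\{0,\dots,n-1\}$ for the residue of $j$ modulo $n$, and $c(j,k)=\lfloor(\bar j+\bar k)/n\rfloor$ for the carry.

Let $A(n,d)$ be the algebra generated by orthogonal idempotents $e_i$ $(i\in\mathbb Z/n)$ with sum $1$ and an element $x$, subject to

$$xe_i=e_{i+1}x,\qquad x^d=0.$$

It is the path algebra of the oriented $n$-cycle modulo the paths of length $d$. The elements $x^le_i$ with $0\le l<d$ form a basis.

Let $\lambda\ne1$ satisfy $\lambda^{n^2}=1$. Put $d=\operatorname{ord}\lambda$ and $\zeta=\lambda^{-n}$. Let $M(n,\lambda)$ be the coalgebra $A(n,d)^*$, with basis $p_i^l$ dual to $x^le_i$. Give it the product

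$$p_i^l\,p_j^m=\lambda^{\bar jl}\,\zeta^{(i+l)\lfloor(\bar j+m)/n\rfloor}\binom{l+m}{l}_{\!\lambda}\,p_{i+j}^{l+m}, \tag{2}$$

where $p_i^k=0$ for $k\ge d$, and the reassociator supported on the group-likes $g^i=p_i^0$ with values

$$\Phi(g^i,g^j,g^k)=\zeta^{\,i\,c(j,k)}. \tag{3}$$

**Theorem.**

**(a)** *Let $M\neq\mathbb C$ be a connected graded pointed Majid algebra of finite type. Then a twist of $M$ is isomorphic to $M(n,\lambda)$ for some $n\ge2$ and some $\lambda\neq1$ with $\lambda^{n^2}=1$. No twist is needed if $\Phi$ already has the form (3), where $g$ is the target of the unique arrow starting at $1$.*

**(b)** *Conversely, every $M(n,\lambda)$ is a connected graded pointed Majid algebra of finite type. The pair $(n,\lambda)$ is invariant under isomorphism and twisting.*

Part (a) is the main theorem of Huang, Liu and Ye [HLY, Thm. 3.12], and (2) is their multiplication formula [HLY, Cor. 3.9]. The twist is implicit in their paper, where $\Phi$ is replaced by a standard representative of its cohomology class. Their printed list omits some values of $\lambda$, so it needs a correction. Section 5 gives the exact comparison.

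### Previous work and what is new

The Hopf case is due to Liu and Li [LL]. The proof in [HLY] rests on Huang's quiver theory of Majid algebras [H1, H2]. It embeds $M$ in a path coalgebra with a quantum shuffle product and classifies Majid bimodules through projective representations. It then derives (2) by inductions on left- and right-bracketed powers of an arrow, and determines the finite-dimensional graded Majid subalgebras containing all arrows. Yu [Y] has recently extended this framework to coquasi-Hopf algebras with the dual Chevalley property.

Two other approaches lead to these algebras.

- Gelaki [G], Etingof–Gelaki [EG] and Angiono [An] construct their duals inside twisted Hopf algebras over $\mathbb Z/n^2$. They obtain classifications under arithmetic restrictions on $n$.
- One can use bosonization [AP] and twisted Yetter–Drinfeld modules, as for quantum lines [ABM] and in the general classification of diagonal type [HLYY].

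The contribution of this note is the proof of (a) in Section 2, which uses none of these theories and works for all $n$. **Its only inputs are the presentation of a basic algebra by a quiver with relations [ASS, II.3.7] and the $q$-binomial identities [K, IV.2].** The only nonassociative products it computes have degree at most one. All higher degrees follow from one commutation relation in the associative algebra $A\otimes A$. In particular, no separate proof that $M$ is generated in degree one is needed.

The ingredients are classical. Step 1 uses Gabriel's separated quiver. Step 2 reproves the standard normal form of a 3-cocycle on a cyclic group. Coproducts of the shape (6) occur in [G, An], and the $q$-binomial argument is familiar from Taft algebras.

## 2. Proof of part (a)

### Step 1. The dual algebra

This step needs neither the grading nor connectedness. Let $J$ be the radical of $A$. The quiver of $A$ has vertex set $G$. We write $e_u$ for the idempotent at $u\in G$.

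**Lemma.** *Suppose $J\ne0$. Then $M$ has finite type if and only if exactly one arrow starts at $1$. If this arrow is $1\to g$ and $g$ has order $n$, then $A\cong A(n,d)^{|G|/n}$ for some $d\ge2$.*

*Proof.* For $h\in G$, left multiplication by $h$ is a coalgebra endomorphism of $M$. It is bijective, since (1) gives

$$h^{-1}(hy)=\varphi(y_1)\,y_2\,\varphi^{-1}(y_3),\qquad \varphi=\Phi(h^{-1},h,-)\in A^\times .$$

The transposes of these maps are automorphisms of $A$ that permute the simple modules by left translation. Hence the quiver is invariant under left translation, and all the projective modules $Ae_u$ have the same dimension $d\geq2$. In particular, each vertex is the source of $r$ arrows and the target of $r$ arrows, for some fixed $r\ge1$.

Suppose $r\ge2$. Form the bipartite graph with vertices $u',u''$ $(u\in G)$ and an edge joining $u'$ to $v''$ for each arrow $u\to v$. It has at least as many edges as vertices, so it contains a cycle, possibly of length two.

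Any choice of nonzero edge weights defines an $A/J^2$-module with basis vectors $u',u''$ at each vertex $u$. An arrow $u\to v$ of weight $t$ sends $u'$ to $tv''$ and kills the other basis vectors. The radical of this module is spanned by the $u''$. An isomorphism between two such modules therefore rescales each $u''$, and rescales each $u'$ modulo $u''$. So it preserves the alternating product of the weights around the cycle. This product can be any nonzero number, which gives infinitely many nonisomorphic modules of dimension $2|G|$. Thus $M$ is not of finite type.

Suppose $r=1$. The arrows are $u\to ug$, so the quiver is a disjoint union of oriented $n$-cycles. Since $\dim Ae_u=d$ for all $u$, we have $J^d=0$. Thus $A$ is a quotient of $A(n,d)^{|G|/n}$. Both have dimension $d|G|$, so they are isomorphic. Finally, $A(n,d)$ is a Nakayama algebra, so it has finite type [ASS, V.3.5]. (This last fact is not needed for part (a).) ∎

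Now let $M$ be as in (a). It is connected and different from $\mathbb C$, so $J\neq0$. By the Lemma, $G=\langle g\rangle$ has order $n$ and $A\cong A(n,d)$ with $d\ge2$. We abbreviate $\Phi(g^i,g^j,g^k)$ to $\Phi(i,j,k)$.

### Step 2. The reassociator

We twist $\Phi$ into the form (3) for some $\zeta$ with $\zeta^n=1$. If it already has this form, as it does when $n=1$, we skip this step.

Define $F(i,0)=1$ and $F(i,j+1)=F(i,j)/\Phi(i,j,1)$ for $0\le j\le n-2$. Then $F(0,j)=F(i,1)=1$, and $\Phi^F(i,j,1)=1$ for $0\le j\le n-2$. So after twisting we have $\Phi(i,j,1)=\chi(i)^{c(j,1)}$ for some function $\chi$. The cocycle identity at $(i,j,k,1)$ becomes

$$\Phi(i,j,k+1)=\Phi(i,j,k)\,\chi(i)^{c(j+k,1)}\left(\frac{\chi(j)}{\chi(i+j)}\right)^{c(k,1)}.$$

Multiplying over all $k\in\mathbb Z/n$ gives $\chi(i+j)=\chi(i)\chi(j)$. Hence $\chi(i)=\zeta^i$ with $\zeta^n=1$. Induction on $k$, starting from $\Phi(i,j,0)=1$, now gives (3).

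### Step 3. Products of degree one

Choose a nonzero $X$ of degree one with $\delta X=g\otimes X+X\otimes1$. The elements $X_i=g^iX$ form a basis of the degree-one part, and

$$\delta X_i=g^{i+1}\otimes X_i+X_i\otimes g^i.$$

The element $Xg^j$ has degree one and is skew-primitive for the same pair of group-likes as $X_j$. So $Xg^j=a_jX_j$ for some scalar $a_j$, with $a_0=1$. Put $\lambda=a_1$.

Apply (1) to the triples $(g^i,g^j,X)$, $(g^i,X,g^j)$ and $(X,g^j,g)$. By (3), the results are

$$g^iX_j=\zeta^{i\,c(j,1)}X_{i+j},\qquad a_j\,g^iX_j=\zeta^{i\,c(j,1)}X_ig^j,\qquad a_{j+1}X_{j+1}=\zeta^{c(j,1)}a_j\,X_jg. \tag{4}$$

The first two give $X_ig^j=a_jX_{i+j}$. The third then reads

$$a_{j+1}=\lambda\,\zeta^{c(j,1)}a_j. \tag{5}$$

Hence $a_j=\lambda^{\bar j}$, and $j=n-1$ gives $\zeta\lambda^n=1$. In particular $\lambda^{n^2}=1$.

### Step 4. All other products

Let $e_i,x_i\in A$ be the homogeneous elements dual to $g^i,X_i$, and put $x=\sum_i x_i$. Then $x_i=xe_i=e_{i+1}x$. These are the vertices and arrows of $A$, so they identify $A$ with $A(n,d)$ as in Step 1. Transposing the products found in Step 3 gives

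$$\begin{gathered}\Delta(e_k)=\sum_{i+j=k}e_i\otimes e_j,\qquad \Delta(x)=U+V,\\ U=\sum_{i,j}\lambda^{\bar j}\,xe_i\otimes e_j,\qquad V=\sum_{i,j}\zeta^{i\,c(j,1)}\,e_i\otimes xe_j.\end{gathered} \tag{6}$$

The coefficient of $xe_i\otimes xe_j$ is $a_{j+1}\zeta^{i\,c(j,1)}$ in $UV$ and $a_j\zeta^{(i+1)c(j,1)}$ in $VU$. So (5) says exactly that

$$UV=\lambda VU.$$

The $q$-binomial theorem gives

$$\Delta(x^k)=\sum_{l+m=k}\binom{k}{l}_{\!\lambda}V^mU^l. \tag{7}$$

Directly from (6),

$$V^mU^l=\sum_{i,j}\lambda^{\bar jl}\,\zeta^{(i+l)\lfloor(\bar j+m)/n\rfloor}\;x^le_i\otimes x^me_j. \tag{8}$$

Indeed, each factor $U$ contributes $\lambda^{\bar j}$, and a factor $V$ contributes $\zeta^{i+l}$ whenever it moves the second index from $n-1$ to $0$. Since $\Delta(x^ke_h)=\Delta(x^k)\Delta(e_h)$, the transpose of (7) and (8) is the multiplication table (2).

It remains to identify $d$. Take $k=d$ in (7). The left side is zero. The terms $V^{d-l}U^l$ with $0<l<d$ are nonzero and have distinct bidegrees. Hence $\binom dl_\lambda=0$ for $0<l<d$, and Gauss's identity becomes

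$$\prod_{k=0}^{d-1}(t+\lambda^k)=\sum_{l=0}^d\lambda^{l(l-1)/2}\binom dl_{\!\lambda}t^{d-l}=t^d+\lambda^{d(d-1)/2}.$$

The right side has $d$ distinct roots, all with the same $d$-th power. As $d\geq 2$, it follows that $\lambda$ has order exactly $d$. Thus $\lambda\ne1$, which forces $n\ge2$, and $M\cong M(n,\lambda)$. This proves (a). ∎

## 3. Proof of part (b)

Let $\lambda^{n^2}=1$, $\lambda\ne1$, $d=\operatorname{ord}\lambda$ and $\zeta=\lambda^{-n}$. We check that (3) and (6) make $A(n,d)$ a quasi-Hopf algebra. We use two identities:

$$\lambda^{\overline{j+k}}=\zeta^{c(j,k)}\lambda^{\bar j+\bar k},\qquad c(j,k)+c(j+k,l)=\left\lfloor\frac{\bar j+\bar k+\bar l}{n}\right\rfloor. \tag{9}$$

The last expression is symmetric in $j,k,l$.

**Coproduct.** The first identity in (9) gives $UV=\lambda VU$, so $(U+V)^d=U^d+V^d=0$. The other defining relations are clearly preserved. So (6) defines an algebra map. Its counit sends $e_0$ to $1$, and sends $x$ and the other $e_i$ to $0$.

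**Reassociator.** Put $\Phi=\sum\zeta^{i\,c(j,k)}e_i\otimes e_j\otimes e_k$. By (9), the function (3) is a normalized 3-cocycle, which gives the pentagon and normalization axioms. It suffices to check

$$(\mathrm{id}\otimes\Delta)\Delta(f)\cdot\Phi=\Phi\cdot(\Delta\otimes\mathrm{id})\Delta(f)$$

on generators. For $f=e_k$ this is clear. For $f=x$ the coefficients are listed below, and they agree by (9).

| Term | Left side | Right side |
|---|---|---|
| $xe_i\otimes e_j\otimes e_k$ | $\lambda^{\overline{j+k}}\,\zeta^{i\,c(j,k)}$ | $\lambda^{\bar j+\bar k}\,\zeta^{(i+1)c(j,k)}$ |
| $e_i\otimes xe_j\otimes e_k$ | $\lambda^{\bar k}\,\zeta^{i\,c(j,k)+i\,c(j+k,1)}$ | $\lambda^{\bar k}\,\zeta^{i\,c(j,1)+i\,c(j+1,k)}$ |
| $e_i\otimes e_j\otimes xe_k$ | $\zeta^{i\,c(j,k)+i\,c(j+k,1)+j\,c(k,1)}$ | $\zeta^{i\,c(j,k+1)+(i+j)c(k,1)}$ |

**Quasi-antipode.** Put $K=\sum\lambda^{\bar i}e_i$ and $Z=\sum\zeta^ie_i$, so that

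$$\Delta(x)=x\otimes K+1\otimes x(1-e_{-1})+Z\otimes xe_{-1}.$$

The formulas $S(e_i)=e_{-i}$ and $S(x)=-xK^{-1}$ define an antiautomorphism. Put $\alpha=1$ and $\beta=Z^{-1}$.

The axioms $S(f_1)\alpha f_2=\varepsilon(f)\alpha$ and $f_1\beta S(f_2)=\varepsilon(f)\beta$ need only be checked on generators, and they are clear for $f=e_k$. For $f=x$, the first left side is $S(x)K+x=0$, because $xe_{-1}=e_0x$. The second is

$$xZ^{-1}S(K)+Z^{-1}(1-e_1)S(x)+e_1S(x).$$

Here the coefficient of $xe_0$ is $1-1=0$. For $0<i<n$, the coefficient of $xe_i$ is $\zeta^{-i}\lambda^{n-i}-\zeta^{-i-1}\lambda^{-i}=0$.

The two remaining axioms reduce to $\Phi(i,-i,i)=\zeta^i=\Phi(-i,i,-i)^{-1}$, which follows from (3).

Thus $A(n,d)$ is a radically graded quasi-Hopf algebra. By (7) and (8), its dual is $M(n,\lambda)$. This is connected, and it has finite type by the Lemma.

**Invariance.** The integer $n$ is $|G|$, and $g$ is the target of the arrow starting at $1$. The element $X$ is determined by its coproduct up to a scalar and a multiple of $g-1$. So $\lambda$ is determined by the relation $Xg\equiv\lambda\,gX \pmod{\mathbb CG}$. Twisting multiplies both $Xg$ and $gX$ by $F(g,g)$, so it preserves $\lambda$. ∎

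## 4. Ungraded algebras and tensor categories

The remaining classification statements of [HLY] (Cor. 3.13, Thm. 4.2, Cors. 4.3 and 4.4) now follow, with the corrected parameters. The original proofs use Gabriel's theorem that finite representation type is open, and the Frobenius property of quasi-Hopf algebras. The Lemma makes both unnecessary.

**Corollary.** *Let $M$ be a pointed Majid algebra that is not cosemisimple and not necessarily graded.*

1. *If $M$ is connected, then it has finite type if and only if $\operatorname{gr}M$ is isomorphic to a twist of some $M(n,\lambda)$.*
2. *If $M$ has finite type, then the algebra $M^*$ is a product of copies of one $A(n,d)$, with $d\geq2$ and $d\mid n^2$. Every such pair $(n,d)$ occurs.*
3. *Let $\mathcal C$ be a nonsemisimple finite tensor category with finitely many indecomposable objects, whose simple objects have Frobenius–Perron dimension $1$. Then $\mathcal C$ is tensor equivalent to the category of finite-dimensional comodules over some $M$ as in part 2. In particular, its indecomposable objects are uniserial.*

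*Proof.* The Majid algebras $M$ and $\operatorname{gr}M$ have the same quiver and the same dimension. By the Lemma, one has finite type if and only if the other does, and then they have the same $n$ and $d$. Part 1 follows from the Theorem.

For part 2, consider the block of $\operatorname{gr}M$ containing $1$. It is the sum of the $\mathbb CG$-bicomodule components whose left and right degrees lie in $\langle g\rangle$. It is therefore closed under the product and the antipode. Part (a) of the Theorem, applied to this block, gives $d\mid n^2$. Part (b) gives existence.

For part 3, a finite tensor category with integer Frobenius–Perron dimensions is the module category of a finite-dimensional quasi-Hopf algebra [EO, Prop. 2.6]. The Frobenius–Perron dimension of a module is its ordinary dimension, so here the dual Majid algebra is pointed. Indecomposable modules over the Nakayama algebra $A(n,d)$ are uniserial [ASS, V.3.5]. ∎

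Like [HLY], we do not classify the ungraded $M$ with a given $\operatorname{gr}M$.

## 5. Comparison with the original parameters

The list in [HLY, Thm. 3.12] consists of algebras $M(n,s,q)$ of two kinds.

- For $s=0$ and $q^n=1$, $q\neq1$, they are the generalized Taft algebras. These are the $M(n,\lambda)$ with $d\mid n$.
- For $1\le s<n$ and $q$ of order $n^2$, comparison of (2) with [HLY, Cor. 3.9] gives $M(n,s,q)=M(n,q^{-(n+1)s})$. Here $d=n^2/\gcd(s,n^2)>n$.

Every $\lambda$ whose order $d$ divides $n^2$ and exceeds $n$ arises in the second way, with $s=n^2/d$ and a suitable $q$. So the list omits exactly those $\lambda$ whose order satisfies

$$d\mid n^2,\qquad d<n,\qquad d\nmid n.$$

If $n$ is a prime power, there is no such $d$, and our list is the printed one. If $n$ has two prime divisors $p<p'$, then $d=np/p'$ is an example.

The smallest case is $M(6,\sqrt{-1})$, which exists by Section 3. It has six group-like elements and dimension $24$. The printed list for $n=6$ has only the dimensions $12,18,36,54,72,108,216$. The same example shows that the condition on $d$ in [HLY, Cor. 3.11 and Thm. 4.2] must be replaced by $d\mid n^2$.

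The omission occurs just after [HLY, Lemma 3.4]. For a primitive $n$-th root of unity $\omega$, an $n$-th root of $\omega^s$ is assumed there to be the $s$-th power of an $n$-th root of $\omega$. This can fail when $\gcd(s,n)>1$. The restatement in [HVYZ, §2.2] allows all $n$-th roots of $\omega^s$, and so already has the correct parameter set, although it retains the old formula for $d$.
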